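\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{theorem}{Theorem}
\newcommand{\Pp}{{\sf P}}
\newcommand{\Ee}{{\sf E}}

\begin{document}

{\large
\begin{center}
Partitions of random graphs into bicliques without stars:\\ the strong bipartition number has order $n\log n$
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
}

\kern 0.5 cm

\begin{center}
Abstract
\end{center}

In 2014, F. Chung and X. Peng introduced the strong bipartition number $\tau'(G)$. It is the least number of complete bipartite graphs, none of them a star, into which the edges of $G$ can be partitioned. They proved that $\tau'(G(n,p))\geq 1.0001n$ asymptotically almost surely (a.a.s.) for constant $p\leq 1/2$, and N. Alon obtained the lower bound $2n$ for small $p$. The order of growth remained unknown. We find the asymptotics for every constant $p\in(0,1)$: a.a.s.
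$$
\tau'(G(n,p))=(1+o(1))\frac{n\ln n}{2\gamma(p)},\quad\mbox{where}\quad \gamma(p)=\max_{s\geq 2}\,s\ln\frac{1}{1-p^{s-1}}.
$$
In particular, almost all graphs on $n$ vertices have $\tau'=(\frac14+o(1))n\log_2 n$.

\section{Introduction}
\label{s1}

A {\it biclique} of a graph $G$ is a pair $(A,B)$ of disjoint non-empty sets of vertices, called its {\it parts}, such that every vertex of $A$ is adjacent to every vertex of $B$. The edges of the biclique are the $|A||B|$ edges between the parts. If $B=\{w\}$, we write $(A,w)$ and call this biclique a {\it star} with {\it center} $w$ and {\it leaf set} $A$. A biclique is {\it nontrivial} if each part has at least two vertices. The {\it bipartition number} $\tau(G)$ is the least number of bicliques whose edge sets partition $E(G)$. The {\it strong bipartition number} $\tau'(G)$ is defined in the same way with nontrivial bicliques only, and $\tau'(G)=\infty$ if there is no such partition. For example, $\tau(C_4)=\tau'(C_4)=1$, while $\tau(K_3)=2$ and $\tau'(K_3)=\infty$. For an $n$-vertex graph, the two parameters are linked by the identity
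\begin{equation}
\tau(G)=\min_{U\subseteq V(G)}\bigl(n-|U|+\tau'(G[U])\bigr)
\label{identity}
\end{equation}
(see~\cite{CP,Alon}). Taking an independent set for $U$ gives $\tau(G)\leq n-\alpha(G)$, where $\alpha(G)$ is the independence number.

As usual, $G(n,p)$ is the random graph on $n$ labeled vertices in which the pairs of vertices are edges independently with probability $p$. An event holds {\it a.a.s.} if its probability tends to 1 as $n\to\infty$. We refer to~\cite{JLR} for background and for the Chernoff bounds.\\

In 1971, R.L. Graham and H.O. Pollak~\cite{GP} proved that $\tau(K_n)=n-1$. P. Erd\H{o}s conjectured (see~\cite{KRW}) that $\tau(G)=n-\alpha(G)$ for almost all graphs. In 2014, F. Chung and X. Peng~\cite{CP} introduced $\tau'$ in order to study this conjecture. For constant $p\leq 1/2$, they proved that a.a.s. $\tau'(G(n,p))\geq 1.0001n$, and that the analogous bound holds for all large enough induced subgraphs. By~(\ref{identity}), this determines $\tau(G(n,p))$ up to a polylogarithmic error. In the same year, N. Alon~\cite{Alon} disproved the conjecture of Erd\H{o}s. He also showed that a.a.s. $\tau'(G(n,p))>2n$ when $C\ln n/n\leq p\leq c$, for suitable absolute constants $C,c>0$. Further results on $\tau(G(n,p))$ are due to Alon, T. Bohman and H. Huang~\cite{ABH} and to Bohman and J. Hofstad~\cite{BH}. The recent preprint~\cite{recent} also passes through partitions without stars. Peng returned to $\tau'$ in the concluding remarks of~\cite{Peng}. (As we recall, he observes there that $\tau'/n\to\infty$ for constant $p\leq 1/2$, so we make no claim to this weaker fact.) To our knowledge, the order of magnitude of $\tau'(G(n,p))$ was not known for any constant $p\in(0,1)$, and no upper bound has been published. Here we determine its asymptotics for all such $p$.\\

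In Section~\ref{main}, we state and prove the asymptotic formula. Its lower bound follows the general plan of Chung and Peng: fix the smaller parts of the bicliques and count the edges that they cannot cover. To reach the exact constant, we have to control vertices lying in many of these parts, and we do this by selecting a suitable scale for their multiplicities. The upper bound is a greedy construction. In Section~\ref{related}, we show that a linear number of nontrivial bicliques suffices if they may overlap, and we extend the formula to bicliques with both parts of size at least $r$.

\section{Finding the asymptotics}
\label{main}

For $p\in(0,1)$ and an integer $s\geq 2$, set
$$
\lambda_s=\ln\frac{1}{1-p^{s-1}},\qquad \gamma=\gamma(p)=\max_{s\geq 2}s\lambda_s.
$$
The maximum is attained because $s\lambda_s\to 0$ as $s\to\infty$.

\begin{theorem}
Let $p\in(0,1)$ be a constant. For every $\varepsilon>0$, a.a.s.
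$$
(1-\varepsilon)\frac{n\ln n}{2\gamma}\leq\tau'(G(n,p))\leq(1+\varepsilon)\frac{n\ln n}{2\gamma}.
$$
\label{one}
\end{theorem}

Since $-\ln(1-x)/x$ increases on $(0,1)$, we have $\lambda_s\leq p^{s-2}\lambda_2$. If $p\leq 2/3$, then $sp^{s-2}\leq 2$ for all $s\geq2$. Hence $\gamma=2\lambda_2$, and a.a.s.
$$
\tau'(G(n,p))=\left(\frac14+o(1)\right)n\log_{1/(1-p)}n .
$$
This simpler formula is false for $p$ close to 1. Indeed, $3\lambda_3>2\lambda_2$ exactly when $p^3+2p^2>2$, that is, when $p>0.839\ldots$

The constant has a simple informal explanation. Suppose that there are $m$ bicliques whose smaller parts have size $s$ and are spread evenly. A part $A\ni u$ can serve an edge $uw$ only if $w$ is adjacent to the other $s-1$ vertices of $A$. So an edge can be served from neither end with probability about $e^{-2s\lambda_sm/n}$. We can afford about $n$ such edges, which leads to $2s\lambda_sm/n=\ln n$.

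\bigskip

\noindent{\sc Proof}. Let $G=G(n,p)$ and $V=V(G)$. We assume throughout that $\varepsilon\in(0,1)$ and that $n$ is large enough.

\medskip

{\it Lower bound}. Fix an integer $J>8/\varepsilon$ and set $L=\lceil 3\ln n/\ln(1/p)\rceil$. The expected number of bicliques with both parts of size $L$ is at most $n^{2L}p^{L^2}\leq n^{-L}$. So, a.a.s., the smaller part of every biclique has at most $L$ vertices.

Call a sequence $\mathcal A=(A_1,\ldots,A_m)$ of subsets of $V$ {\it admissible} if
$$
m\leq(1-\varepsilon)\frac{n\ln n}{2\gamma}\quad\mbox{and}\quad 2\leq|A_i|\leq L\ \mbox{ for all } i.
$$
There are $e^{O(n\ln^3n)}$ admissible sequences. Therefore, it suffices to prove that, for each of them,
\begin{equation}
\Pp\bigl(\exists B_1\ldots\exists B_m:\ \mbox{the bicliques }(A_i,B_i)\mbox{ partition }E(G)\bigr)\leq e^{-n^{1+2/J}}.
\label{goal}
\end{equation}
Fix an admissible $\mathcal A$. All the sets and parameters chosen below depend on $\mathcal A$ but not on $G$, and all the asymptotic estimates are uniform over $\mathcal A$.

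For $u\in V$, set
$$
d(u)=|\{i:\,u\in A_i\}|,\qquad \omega(u)=\sum_{i:\,u\in A_i}\lambda_{|A_i|}.
$$
Then
$$
\sum_u d(u)\leq mL=O(n\ln^2n),\qquad \sum_u\omega(u)=\sum_i|A_i|\lambda_{|A_i|}\leq(1-\varepsilon)\frac{n\ln n}{2}.
$$
Since $1-\varepsilon\leq(1-\varepsilon/2)^2$, at least $\varepsilon n/3$ vertices $u$ satisfy both
\begin{equation}
d(u)\leq\ln^3n\quad\mbox{and}\quad\omega(u)\leq\left(\frac12-\frac{\varepsilon}{4}\right)\ln n.
\label{ordinary}
\end{equation}
Each of them shares a set $A_i$ with at most $L\ln^3n$ other vertices. Thus, we can greedily find a set $S$ of $n^{1-o(1)}$ vertices satisfying~(\ref{ordinary}) such that $|S\cap A_i|\leq1$ for all $i$.

For $j\in\{0,1,\ldots,J\}$, call an index $i$ {\it $j$-light} if $d(z)\leq n^{j/J}$ for all $z\in A_i$. For $u\in S$, let $Z_j(u)$ be the union of the sets $A_i\setminus\{u\}$ over all $j$-light $i$ with $u\in A_i$. Then $Z_j(u)\subseteq V\setminus S$ and $|Z_j(u)|\leq L\ln^3n$. For distinct $u,w\in S$, let $D_j(u,w)$ be the event that
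\begin{center}
there is no $j$-light $i$ such that $u\in A_i$ and $w$ is adjacent to all of $A_i\setminus\{u\}$.
\end{center}
This event is decreasing, and it is determined by the pairs between $w$ and $Z_j(u)$. Moreover, $D_j(u,w)\subseteq D_{j-1}(u,w)$ for $j\geq 1$. The probability of $D_j(u,w)$ does not depend on $w$, and we denote it by $\pi_j(u)$. By the Harris inequality~\cite{Harris}, the probability of an intersection of decreasing events is at least the product of their probabilities. So
\begin{equation}
\pi_j(u)\geq\prod_{i:\,u\in A_i}\left(1-p^{|A_i|-1}\right)=e^{-\omega(u)}\geq n^{-1/2+\varepsilon/4}.
\label{harris}
\end{equation}
Round each of $\pi_0(u),\ldots,\pi_J(u)$ down to a power of 2. There are $O(\ln^{J+1}n)$ possible outcomes. Hence, there exist disjoint sets $U,W\subseteq S$, each of size $n^{1-o(1)}$, and numbers $\pi_0,\ldots,\pi_J\in(0,1]$ such that
$$
\pi_j\leq\pi_j(u)<2\pi_j\quad\mbox{for all }u\in U\cup W\mbox{ and all }j.
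$$

Now we select the scale. Let $k$ be the least index such that
\begin{equation}
\pi_k^2\geq n^{(1-k)/J}.
\label{scale}
\end{equation}
This inequality fails for the index $0$. It holds for the index $J-3$, because~(\ref{harris}) gives $\pi_{J-3}^2\geq\frac14n^{-1+\varepsilon/2}\geq n^{-1+4/J}$. Thus, $1\leq k\leq J-3$.

For $u\in U$ and $w\in W$, set
$$
F_{uw}=\{uw\in E(G)\}\cap D_k(u,w)\cap D_k(w,u),
$$
and let $X$ be the number of the events $F_{uw}$ that occur. The three events in the definition of $F_{uw}$ are determined by disjoint sets of pairs. Therefore,
\begin{equation}
\mu:=\Ee X\geq p|U||W|\pi_k^2\geq n^{2-o(1)}\pi_k^2\geq n^{2-(k-1)/J-o(1)}.
\label{mu}
\end{equation}

Suppose that bicliques $(A_i,B_i)$ partition $E(G)$. If $F_{uw}$ occurs, then the index of the biclique containing $uw$ is not $k$-light. So the first part of this biclique meets the set $Q=\{z:\,d(z)>n^{k/J}\}$, and $|Q|\leq mLn^{-k/J}$. For a fixed $z$, the sets $B_i$ with $z\in A_i$ are pairwise disjoint, since the bicliques are edge-disjoint. These bicliques thus have at most $Ln$ edges altogether. By~(\ref{mu}),
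\begin{equation}
X\leq|Q|Ln\leq n^{2-k/J+o(1)}\leq\mu/2.
\label{capacity}
\end{equation}
It remains to bound $\Pp(X\leq\mu/2)$.

We use the extension of Janson's inequality due to Riordan and Warnke~\cite{RW}. Consider finitely many events that are increasing functions of a family of independent Bernoulli variables. Let $X$ count those that occur, let $\mu=\Ee X$, and let $\Delta$ be the sum of the probabilities of the intersections over all ordered pairs of dependent events with distinct indices. Then
\begin{equation}
\Pp(X\leq\mu/2)\leq\exp\left(-\frac{\mu^2}{8(\mu+\Delta)}\right).
\label{janson}
\end{equation}
This applies to the events $F_{uw}$. They are increasing in the indicators of the presence of edges between $U$ and $W$ and in the indicators of the absence of edges between $S$ and $V\setminus S$.

Let us estimate $\Delta$. For $(u,w)\neq(u',w')$, the events $F_{uw}$ and $F_{u'w'}$ are determined by disjoint sets of pairs except in two cases:
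\begin{itemize}
\item $w=w'$ and $Z_k(u)\cap Z_k(u')\neq\varnothing$;
\item $u=u'$ and $Z_k(w)\cap Z_k(w')\neq\varnothing$.
\end{itemize}
The cases are symmetric, so consider the first one. Fix $u$ and $w$. Given $u'$, let $j\leq k$ be the least index such that $Z_j(u')$ meets $Z_k(u)$. A common vertex $z$ of these two sets has $d(z)\geq2$, because no $A_i$ contains both $u$ and $u'$. Hence, $j\geq1$. Also, $d(z)\leq n^{j/J}$, and each $A_i\ni z$ contains at most one vertex of $S$. So at most $|Z_k(u)|n^{j/J}\leq n^{j/J+o(1)}$ vertices $u'$ give this value of $j$.

For such $u'$, the event $F_{uw}\cap F_{u'w}$ implies the four events
$$
D_k(w,u),\quad D_k(w,u'),\quad D_k(u,w),\quad D_{j-1}(u',w).
$$
They are independent, since $Z_{j-1}(u')\cap Z_k(u)=\varnothing$. As $j-1<k$, the minimality of $k$ in~(\ref{scale}) gives $\pi_{j-1}<n^{(2-j)/(2J)}$. Thus,
$$
\Pp(F_{uw}\cap F_{u'w})\leq16\pi_k^3\pi_{j-1}\leq16\pi_k^3n^{(2-j)/(2J)},
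$$
and
$$
\Delta\leq n^{2+o(1)}\pi_k^3\sum_{j=1}^kn^{j/J+(2-j)/(2J)}\leq n^{2+(k+2)/(2J)+o(1)}\pi_k^3.
$$
From~(\ref{scale}),~(\ref{mu}) and $k\leq J-3$, we get $\mu\geq n^{1+4/J-o(1)}$ and
$$
\frac{\Delta}{\mu^2}\leq\frac{n^{-2+(k+2)/(2J)+o(1)}}{\pi_k}\leq n^{-2+(2k+1)/(2J)+o(1)}\leq n^{-1-5/(2J)+o(1)}.
$$
Now~(\ref{capacity}) and~(\ref{janson}) imply~(\ref{goal}). The lower bound follows.

\medskip

{\it Upper bound}. Fix $s\geq2$ with $s\lambda_s=\gamma$, and set
$$
t=\lfloor(\ln n)^{1/4}\rfloor,\qquad K=\lceil(\ln n)^{7/8}\rceil,\qquad R=\left\lceil(1+\varepsilon)\frac{\ln n}{2\gamma}\right\rceil.
$$
We will partition almost all the edges into stars whose leaf sets come from two fixed families $\mathcal B$ and $\mathcal H$, and then merge the stars having the same leaf set.

Identify $V$ with $\mathbb Z_n$, and measure distances between vertices along this cycle. Split $V$ into intervals $T_1,\ldots,T_b$, called {\it blocks}, with $t\leq|T_i|<2t$. Let $T(v)$ be the block containing $v$. The family $\mathcal B$ consists of all 2-element and 3-element subsets of blocks, so $|\mathcal B|=O(nt^2)$.

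Set $M=2^{s+2}R$ and $g_h=2t(M+h)$ for $h\in\{1,\ldots,R\}$. The family $\mathcal H$ consists of the sets
$$
\{v+2g_h,\,v+2^2g_h,\,\ldots,\,v+2^sg_h\},\qquad v\in\mathbb Z_n,\quad h\in\{1,\ldots,R\}.
$$
The integers $(2^a-2^{a'})g_h$, where $a,a'\in\{1,\ldots,s\}$ and $a\neq a'$, are pairwise distinct. Indeed, the difference $x=2^a-2^{a'}$ determines $(a,a')$. An equality $x(M+h)=x'(M+h')$ with $x\neq x'$ would give $M\leq|x'h'-xh|<2^{s+1}R$, which is false. Moreover, these integers are non-zero multiples of $2t$ of absolute value $O(tR)=o(\ln^2n)$. Consequently, $|\mathcal H|=nR$, and
\begin{itemize}
\item[(H)] every vertex $u$ lies in exactly $sR$ sets of $\mathcal H$; the other $s(s-1)R$ vertices of these sets are at distance $o(\ln^2n)$ from $u$ and lie in pairwise different blocks, none of which is $T(u)$.
\end{itemize}

For $i<j$ and $w\in T_j$, call the set of pairs $\{uw:\,u\in T_i\}$ a {\it cell}. The cells partition the pairs that do not lie inside a block. A cell is {\it poor} if it contains at most 4 edges of $G$, and {\it rich} otherwise. Different cells are poor independently, each with probability at most $e^{-\beta t}$, where $\beta=\beta(p)>0$.

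Let $e=uw$ be a pair with $T(u)\neq T(w)$. An {\it option} for $e$ is a pair $(A,x)$ such that $x$ is an end of $e$, the set $A\in\mathcal H$ contains the other end, and $A\cap T(x)=\varnothing$. Its {\it side pairs} are the $s-1$ pairs $zx$, $z\in A$, different from $e$. By (H), the number of options for $e$ is between $2sR-2$ and $2sR$. Also,
\begin{equation}
\mbox{the side pairs of all the options for $e$ lie in pairwise different cells.}
\label{side}
\end{equation}
Indeed, the side pairs of the options with $x=w$ join $T(w)$ to pairwise different blocks other than $T(u),T(w)$, and the same holds with $u$ and $w$ interchanged.

An option is {\it available} if all its side pairs are edges of $G$. Call $e$ {\it exceptional} if it has at most $4sK$ available options. Finally, call two pairs {\it close} if they can be written as $uw$ and $u'w'$ with $u'$ within distance $\ln^2n$ of $u$ and $w'$ within distance $\ln^2n$ of $w$.

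A.a.s., $G$ has the following properties.
\begin{itemize}
\item[(P1)] Any at most $s+1$ vertices have at least $p^{s+1}n/2$ common neighbors.
\item[(P2)] For every vertex $x$, at most $ne^{-\beta t/2}$ poor cells contain a pair incident with $x$.
\item[(P3)] For every pair $e$, at most $K$ poor cells contain a pair close to $e$.
\item[(P4)] There are at most $n^{1-\varepsilon/2}$ exceptional pairs.
\end{itemize}
The first two follow from the Chernoff bounds and the union bound. For (P2), note that at most $n$ cells contain a pair incident with $x$, and that $ne^{-\beta t/2}=n^{1-o(1)}$. At most $5\ln^4n$ pairs are close to a given $e$. So (P3) fails for this $e$ with probability at most
$$
\left(5e^{-\beta t}\ln^4n\right)^K=e^{-(\beta+o(1))(\ln n)^{9/8}}=o(n^{-2}).
$$
By~(\ref{side}), the options for $e$ are available independently, each with probability $p^{s-1}$. Since $K\ln R=o(\ln n)$, the pair $e$ is exceptional with probability at most
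$$
(2sR+1)^{4sK}\left(1-p^{s-1}\right)^{2sR-2-4sK}=n^{o(1)}e^{-2\gamma R}\leq n^{-1-\varepsilon+o(1)}.
$$
Markov's inequality gives (P4).

Fix a graph $G$ with properties (P1)--(P4). We remove its edges in three stages. The notions of poor cells, available options and exceptional pairs always refer to the original graph. At any moment, a cell is {\it free} if it is rich and no edge has been removed from it, and a pair is {\it free} if it lies in a free cell.

\smallskip

{\it Stage 1}. Go through the non-exceptional edges of the poor cells. For each such edge $e$, choose an available option $(A,x)$ whose side pairs are all free, and remove the star $(A,x)$, which contains $e$.

Let us check that such an option exists. The side pairs for $e$ are close to $e$, so at most $K$ of them lie in poor cells, by (P3). Suppose that a side pair lies in a rich cell that is no longer free. Then this cell contains a side pair of an option chosen earlier for an edge $e'$ of a poor cell. By (H) and $t=o(\ln^2n)$, the edge $e'$ is close to $e$. By (P3), there are at most $4K$ such edges $e'$, and each of them has used $s-1$ rich cells. In view of~(\ref{side}), at most $K+4K(s-1)\leq4sK$ options for $e$ have a side pair that is not free. Since $e$ is not exceptional, some available option remains.

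\smallskip

{\it Stage 2}. Perform the following operations, one at a time.
\begin{itemize}
\item[(a)] For each $A\in\mathcal B\cup\mathcal H$, do this twice: choose a common neighbor $w$ of $A$ such that all the pairs $zw$, $z\in A$, are free, and remove the star $(A,w)$.
\item[(b)] For each remaining edge $uw$ that lies inside a block or in a poor cell, choose a neighbor $w'$ of $u$ such that $uw'$ is free. Then choose a common neighbor $u'$ of $w,w'$ such that $u'w$ and $u'w'$ are free. Remove the biclique $(\{u,u'\},\{w,w'\})$.
\end{itemize}
In (b), we have $w'\neq w$ and $u'\neq u$, because $uw$ is not free. We also require that no vertex is chosen (as $w$ in (a), or as $w'$ or $u'$ in (b)) more than $\lceil\sqrt n\rceil$ times.

After Stage 1, only exceptional edges remain in the poor cells. So there are at most $nt+n^{1-\varepsilon/2}$ operations of type (b), and $O(n\ln n)$ operations in total. Hence, only $O(\sqrt n\ln n)$ vertices ever reach the limit $\lceil\sqrt n\rceil$. By (P1), all the choices can be made provided that, at every moment, every vertex $x$ is incident with $o(n)$ pairs that are not free. Let us verify this.

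Fewer than $2t$ pairs incident with $x$ lie inside a block. By (P2), at most $2tne^{-\beta t/2}$ of them lie in poor cells. Every other non-free pair incident with $x$ lies in a cell from which an edge has been removed, and this edge has an end in $T(x)$. So there are at most $2tY$ such pairs, where $Y$ is the number of removed edges with an end in $T(x)$.

An edge counted by $Y$ and removed in Stage 1 belongs to a star chosen for an edge of a poor cell with an end within distance $\ln^2n$ of $x$. By (P2), there are $O(ne^{-\beta t/2}\ln^2n)$ such stars. In Stage 2, a given vertex takes part in $O(\ln n)$ operations as a member of $A$, in at most $2t+n^{1-\varepsilon/2}$ operations as an end of $uw$, and in at most $\lceil\sqrt n\rceil$ operations as a chosen vertex. Every star or operation removes a bounded number of edges. Therefore,
$$
Y=O\left(ne^{-\beta t/2}\ln^2n+tn^{1-\varepsilon/2}+t\sqrt n\right).
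$$
Since $t/\ln\ln n\to\infty$, we get $2t+2tne^{-\beta t/2}+2tY=o(n)$, as required.

\smallskip

{\it Stage 3}. All the remaining edges lie in rich cells. A rich cell has lost edges in at most one step of Stages 1 and 2, since it is not free after that step. In that step, it lost at most 3 edges; for stars with leaf sets in $\mathcal H$, it lost just one, by (H). Thus, every rich cell still has at least 2 edges. Split them into groups of 2 or 3 edges. Each group is a star with a leaf set in $\mathcal B$. Remove these stars.

\smallskip

We have partitioned $E(G)$ into the nontrivial bicliques from (b) and stars with leaf sets in $\mathcal B\cup\mathcal H$. For $A\in\mathcal B\cup\mathcal H$, let $B_A$ be the set of centers of the stars with leaf set $A$. The stars are edge-disjoint, so these centers are distinct, and (a) guarantees that $|B_A|\geq2$. Hence, these stars together form the nontrivial biclique $(A,B_A)$. We conclude that
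$$
\tau'(G)\leq|\mathcal H|+|\mathcal B|+nt+n^{1-\varepsilon/2}=nR+o(n\ln n)=(1+\varepsilon+o(1))\frac{n\ln n}{2\gamma}.
$$
As $\varepsilon$ is arbitrary, the upper bound follows. $\Box$

\section{Related results}
\label{related}

\subsection{Coverings}

In the proof of the lower bound, edge-disjointness was used only in~(\ref{capacity}). It cannot be dispensed with: if the bicliques may overlap, then the logarithmic factor disappears.

\begin{theorem}
Let $p\in(0,1)$ be a constant. A.a.s., the edges of $G(n,p)$ can be covered by at most $(1/p+o(1))n$ nontrivial bicliques.
\label{two}
\end{theorem}

{\it Proof}. The rule below resembles the familiar ``first black hat'' strategy for Levine's hat puzzle (see~\cite{hats}). Fix a set $Z=\{z_1,\ldots,z_\ell\}$ of $\ell=\lceil3\log_{1/(1-p)}n\rceil$ vertices. A given vertex has at most one neighbor in $Z$ with probability at most $\ell(1-p)^{\ell-2}=o(1/n)$. So, a.a.s., every vertex has at least two neighbors in $Z$. Also, a.a.s., any two vertices have at least two common neighbors. Then every pair $\{x,y\}$ defines a nontrivial biclique, whose second part is the set of all common neighbors of $x$ and $y$.

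For $u\notin Z$, let $j(u)$ be the least $j$ such that $u$ is adjacent to $z_j$ (and $j(u)=\ell$ if there is no such $j$). Take the bicliques defined by all the pairs inside $Z$ and by all the pairs $\{u,z_j\}$ with $u\notin Z$ and $j\leq j(u)$. An edge $z_iw$ is covered, since $w$ has a neighbor $z_j\neq z_i$. An edge $uw$ with $u,w\notin Z$ and $j(w)\leq j(u)$ is covered by the biclique of $\{u,z_{j(w)}\}$.

The variables $j(u)$ are independent, and each is stochastically dominated by a geometric variable with mean $1/p$. By the law of large numbers, the number of bicliques is a.a.s. at most $\ell^2+\sum_uj(u)\leq(1/p+o(1))n$. $\Box$

\subsection{Larger parts}

For $r\geq2$, let $\tau_r(G)$ be the least number of bicliques with both parts of size at least $r$ that partition $E(G)$. Thus, $\tau_2=\tau'$. Set $\gamma_r=\max_{s\geq r}s\lambda_s$.

\begin{theorem}
For all constants $p\in(0,1)$ and $r\geq2$, a.a.s.
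$$
\tau_r(G(n,p))=(1+o(1))\frac{n\ln n}{2\gamma_r}.
$$
\label{three}
\end{theorem}

{\it Proof}. For the lower bound, replace $\gamma$ by $\gamma_r$ in the proof of Theorem~\ref{one}, and require $r\leq|A_i|\leq L$ in the definition of an admissible sequence. The only property of $\gamma$ used there is $|A_i|\lambda_{|A_i|}\leq\gamma$, so the rest is unchanged.

For the upper bound, choose $s\geq r$ with $s\lambda_s=\gamma_r$, define $R$ with $\gamma_r$ in place of $\gamma$, and make the following changes.
\begin{itemize}
\item Set $t=\lfloor(\ln n)^{1/(2r)}\rfloor$ and $K=\lceil(\ln n)^{1-1/(4r)}\rceil$.
\item Let $\mathcal B$ consist of the subsets of blocks with sizes from $r$ to $2r-1$. Then $|\mathcal B|=O(nt^{2r-2})=o(n\ln n)$, and every vertex lies in $O(\ln n)$ sets of $\mathcal B\cup\mathcal H$.
\item Call a cell poor if it has at most $3r-2$ edges. Call a pair exceptional if it has at most $(3r-2)sK$ available options.
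\item In (P1), require that any at most $s+r$ vertices have at least $p^{s+r}n/2$ common neighbors.
\item In (a), remove $r$ stars for each $A$.
\item In (b), choose $r-1$ distinct neighbors $w_2,\ldots,w_r$ of $u$, and then $r-1$ distinct common neighbors $u_2,\ldots,u_r$ of $w,w_2,\ldots,w_r$, using free pairs only. Remove the resulting copy of $K_{r,r}$.
\end{itemize}
We still have $t/\ln\ln n\to\infty$, $tK/\ln n\to\infty$ and $K\ln R=o(\ln n)$. So (P1)--(P4) hold a.a.s. by the same estimates. In Stage 1, at most $K+(3r-2)K(s-1)\leq(3r-2)sK$ options for an edge have a side pair that is not free. In Stage 2, every operation removes a bounded number of edges, so the bound on $Y$ is the same.

Every step takes at most $2r-1$ edges from one cell. Hence, at least $r$ edges remain in each rich cell for Stage 3, and they can be split into groups of sizes between $r$ and $2r-1$. Merging the stars gives a partition into $nR+o(n\ln n)$ bicliques, each with both parts of size at least $r$. $\Box$

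\end{document}
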